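# The range of universality of an exactly solvable random satisfiability problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caracciolo and Sportiello solved a random satisfiability problem made of $M$ linear equations in $N$ variables over $GF(q)$, with uniform coefficients, by calculating the finite-size law of the rank. We allow arbitrary independent coefficients, none of which takes a value with probability above $\rho<1$. Put $n=\max(M,N)$ and $\lambda=1+\log_q\rho$. For every rank above $(\lambda+\varepsilon)n$ we prove that the finite-size law survives with an exponentially small *relative* error, although the probabilities involved can be as small as $e^{-cn^2}$. Given such a rank, the solutions form an almost uniformly distributed subspace.

The constant $\lambda$ cannot be lowered. For identically distributed coefficients we calculate the large-deviation rate at all ranks, and find a first-order transition at rank $\lambda n$. We also find the order at which the moments of the number of solutions cease to be universal.

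*Keywords:* random satisfiability, random linear systems, random linear codes, universality, large deviations.

## 1. Introduction

### 1.1 Motivations

Random linear systems over a finite field are among the simplest problems with a SAT/UNSAT transition. Caracciolo and Sportiello [1] studied a dense variant of the hyper-SAT model [2], in which an unfrustrated instance is a system $J\mathbf x=\mathbf 0$. Here $J$ is a uniformly random $M\times N$ matrix over $GF(q)$, with $q$ prime. An instance of rank $R$ has $S=q^{N-R}$ solutions. The main result of [1] is the law of the rank at every finite size,

$$
p_{N,M}(R)={N\brack R}\,q^{-M(N-R)}\prod_{i=0}^{R-1}(1-q^{i-M}), \tag{1}
$$

where ${N\brack R}$ is the number of $R$-dimensional subspaces of $GF(q)^N$.

This formula gives the scaling function of the transition. It also gives the weight of the rare instances with exponentially more solutions than is typical, which dominate the high moments of $S$.

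The derivation relies on invariance under changes of basis, and any bias in the coefficients destroys this invariance. The scaling function is known to survive a bias. We ask how much of the whole formula survives, and what replaces the part that does not.

### 1.2 Presentation of the material

Let the entries of $J$ be independent, and let each of them take any given value with probability at most $\rho$, where $1/q<\rho<1$. Write

$$
a=\log_q(1/\rho),\qquad \lambda=1-a,\qquad n=\max(M,N),\qquad m=\min(M,N).
$$

We prove three statements.

- **Formula (1) is universal down to rank $\lambda n$** (Theorem 1). Uniformly for $(\lambda+\varepsilon)n\le R\le m$,
$$
\mathbf P(\operatorname{rank}J=R)=p_{N,M}(R)\,\bigl(1+O(e^{-cn})\bigr).
$$
Given the rank, the law of $\ker J$ is within $O(e^{-cn})$ of uniform in total variation.

- **A different law holds below $\lambda n$** (Theorem 2). For identically distributed entries whose largest atom is exactly $\rho$, and all $1\le R\le m$,
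$$
\log_q\mathbf P(\operatorname{rank}J=R)=-(m-R)\min(n-R,\;an)+o(n^2).
$$
The threshold $\lambda n$ is therefore sharp for every non-uniform, non-constant law of the entries.

- **The moments have their own threshold** (Corollary). For $M=N$, the moments of $S$ are universal up to order $2(1-\sqrt\lambda)N$, and this constant is also sharp.

The plan is the following.

1. The rest of this section reviews earlier work and fixes the notation.
2. Section 2 restates the model in terms of random linear codes.
3. Section 3 proves the main estimate, a bound on a moment of order $N$.
4. Section 4 derives the finite-size law.
5. Section 5 treats the transition and the moments of $S$.
6. Section 6 contains the conclusions. The additive combinatorics is collected in the appendix.

### 1.3 A prolog: earlier results on the rank

The enumeration behind (1) goes back to Landsberg [3]. Universality of its limit at bounded corank was established, in increasing generality, by Kovalenko and his school (see [4]), Charlap, Rees and Robbins [5], Kahn and Komlós [6], and Wood [7].

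Exponentially small error terms are due to Maples [8] and were developed in [9, 10]. Luh, Meehan and Nguyen [11] proved equidistribution properties of a single kernel vector. Recent work treats finite local rings [12] and the sparsest admissible entries [13, 14].

The error terms in these results are additive. A uniform square matrix has corank $g$ with probability of order $q^{-g^2}$, so an additive error $e^{-cN}$ determines this probability only for $g=O(\sqrt N)$. We reach $g=(a-\varepsilon)N$, and show that $a$ is optimal. We know of no earlier determination of this threshold, or of the rate function over a fixed finite field.

Over the reals, Rudelson [15] and then Hunter, Kwan, Sauermann and Sawhney [16] bounded the probability of corank $g$ for a sign matrix by $e^{-cgN}$, the latter for all $g$. There the question of agreement with (1) does not arise.

Our proof borrows several ideas.

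- Following a norm of the law of a sum while random coefficients are added one at a time is in the spirit of Tikhomirov's inversion of randomness [17].
- The separation of words of small and large weight is standard in moment calculations such as [7].
- The iteration of symmetry sets in the appendix comes from the proof of the asymmetric Balog–Szemerédi–Gowers theorem [18, Section 2.6].

The one deep input is the polynomial Freiman–Ruzsa theorem of Gowers, Green, Manners and Tao [19].

### 1.4 Nomenclature

The prime $q$ and the number $\rho$ are fixed, so that $0<a,\lambda<1$. We write $\mathbb F=GF(q)$. The positive constants $c,C$ depend only on $q$, $\rho$ and the small parameters in use, and may change from line to line. All error terms are uniform in the laws of the entries. Sizes are assumed large whenever needed.

The *weight* of a vector is its number of non-zero entries. Since $\prod_{i\ge1}(1-q^{-i})>1/4$,

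$$
q^{k(N-k)}\le {N\brack k}\le 4q^{k(N-k)},\qquad 
\tfrac14\le q^{(N-R)(M-R)}\,p_{N,M}(R)\le 4. \tag{2}
$$

For a function $F$ on a finite vector space and a subspace $H$, we put $P_HF(y)=|H|^{-1}\sum_{h\in H}F(y+h)$.

## 2. The model and random linear codes

### 2.1 Description of the model

A random vector or matrix over $\mathbb F$ is *admissible* if its entries are independent and all their atoms are at most $\rho$. The entries need not have the same law. An instance is an admissible $M\times N$ matrix $J$. We use $\mathbf P$ and $\mathbf E$ for admissible objects.

An admissible vector $X$ has two elementary properties. First, for any fixed matrix $A$ and vector $y$,

$$
\mathbf P(AX=y)\le\rho^{\operatorname{rank}A}. \tag{3}
$$

This is Odlyzko's bound [20]. To prove it, choose a maximal independent set of columns and condition on all the other coordinates of $X$.

Second, with $\omega=e^{2\pi i/q}$, there is $\theta=\theta(q,\rho)\in(0,1)$ such that

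$$
|\mathbf E\,\omega^{uX_j}|\le\theta\qquad(u\in\mathbb F,\ u\ne0). \tag{4}
$$

Indeed, since $q$ is prime the modulus equals one only for a constant $X_j$, and the set of allowed laws is compact.

### 2.2 Subspaces of solutions

For a $k\times N$ matrix $G$ and an admissible $X\in\mathbb F^N$, define

$$
z(G)=q^k\,\mathbf P(GX=0),\qquad Z(G)=q^k\max_y\mathbf P(GX=y).
$$

Write $z_i$ and $Z_i$ for these quantities when $X$ is the $i$-th row of $J$. If $G$ has rank $k$ and row space $W$, then

$$
\mathbf P(W\subseteq\ker J)=q^{-kM}\,Y(G),\qquad Y(G)=\prod_{i=1}^M z_i(G). \tag{5}
$$

In the uniform ensemble $Y=1$. Thus $Y$ carries the whole effect of the bias.

We denote by $\Pr$ the uniform measure on all $k\times N$ matrices $G$, and by $\langle\cdot\rangle$ the average over those of rank $k$. In the latter average $W$ is a uniform $k$-dimensional subspace. Every event $\mathcal A$ satisfies $\langle 1_{\mathcal A}\rangle\le4\Pr(\mathcal A)$.

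In coding language, $G$ is the parity-check matrix of a random linear code and $GX$ is the syndrome of the noise $X$. Uniformity of the syndrome for typical $G$, and for arbitrary sources, is studied in [21, 22]. Since (5) has $M$ factors, we must also control sets of codes of probability $e^{-cN^2}$, with the correct constant in the exponent.

## 3. Calculation of the high moments of $Z$

Throughout this section $k\le aN$ and $w=(N-k)/\lambda$, so that $N\le w\le N/\lambda$. We show that $\langle Z^w\rangle\le q^{o(N^2)}$.

We regard $GX$ as a random walk whose steps are multiples of the columns of $G$. In a suitable quotient space, each column either reduces the concentration of the walk by a factor close to $\rho$, or belongs to a small set determined by the previous columns.

### 3.1 A pruned random walk

Fix $0<\varepsilon<1$, and put $\gamma=\varepsilon^2/4$, $p=\lceil2/\varepsilon\rceil$ and $\alpha=\rho^{p^2/2}$. Let $\Gamma$ be a vector space over $\mathbb F$ of dimension at most $N$. Norms are taken with respect to counting measure. For a non-zero function $F\ge0$ on $\Gamma$, define

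$$
r_F(v)=\|F\|_p^{-p}\sum_y\bigl(F(y)F(y+v)\bigr)^{p/2},\qquad 
\operatorname{Sym}(F)=\{v: r_F(v)\ge\alpha\}.
$$

The following two properties are proved in the appendix.

**(P1)** If none of $v,2v,\dots,(q-1)v$ lies in $\operatorname{Sym}(F)$, and $\mu$ is a law on $\mathbb F$ with atoms at most $\rho$, then
$$
\Bigl\|\sum_x\mu(x)F(\cdot-xv)\Bigr\|_p\le\rho\,q^{2/p}\|F\|_p .
$$

**(P2)** If $N\ge N_0(q,\rho,\varepsilon)$, there are a subspace $H\subseteq\Gamma$ and a set $E\subseteq\Gamma$ such that
$$
|H|\ge q^{-\gamma N}|\operatorname{Sym}(F)|,\qquad 
\|F1_E\|_p^p\ge q^{-\gamma N}\|F\|_p^p,\qquad 
F1_E\le q^{\gamma N}P_HF .
$$

Now let $U\subseteq\mathbb F^k$ be any subspace, of codimension $d$. Take $\Gamma=\mathbb F^k/U$, and let $v_1,\dots,v_N$ be the images in $\Gamma$ of the columns of $G$. Set

$$
T_jF=\sum_x\mathbf P(X_j=x)\,F(\cdot-xv_j),\qquad f_0=1_{\{0\}},\qquad f_j=T_jf_{j-1}.
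$$

Thus $f_N$ is the law of $GX$ modulo $U$. The operators $T_j$ preserve positivity, do not increase $\|\cdot\|_p$ or $\|\cdot\|_\infty$, and commute with every $P_H$.

We construct functions $0\le F_j\le f_j$, starting from $F_0=f_0$. At step $j$, put $F=F_{j-1}$ and repeat the following rule until it stops.

1. If $\|F\|_p<q^{-2N}$, replace $F$ by zero and stop.
2. Otherwise, if $|\operatorname{Sym}(F)|\le q^{\varepsilon N}$, stop.
3. Otherwise, choose $(H,E)$ as in (P2), by a rule fixed in advance, and replace $F$ by $F-F1_E$. We call this a *cut*.

Let $F'_j$ be the result, and put $F_j=T_jF'_j$.

Every cut has $\dim H\ge(\varepsilon-\gamma)N$, and multiplies $\|F\|_p^p$ by at most $1-q^{-\gamma N}$. Since $\|F_{j-1}\|_p\le1$, there are at most $CNq^{\gamma N}$ cuts in each step.

Call step $j$ *tied* if $F'_j\neq0$ and one of $v_j,\dots,(q-1)v_j$ lies in $\operatorname{Sym}(F'_j)$. Otherwise call it *free*. For fixed $U$, the function $F'_j$ depends only on $v_1,\dots,v_{j-1}$. Therefore

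$$
\Pr(\text{step }j\text{ is tied}\mid v_1,\dots,v_{j-1})\le q^{\varepsilon N+1-d}. \tag{6}
$$

### 3.2 Choice of the quotient

Given $G$ of rank $k$, choose $U=U(G)$ to maximize

$$
q^{-(1-\varepsilon)\dim U}\max_y\mathbf P(GX\in y+U).
$$

Run the construction with this $U$, and write $f^*=\|f_N\|_\infty\ge q^{-N}$. Comparing $U$ with the zero subspace gives

$$
Z(G)\le q^{k-(1-\varepsilon)(k-d)}f^*\le q^{d+\varepsilon N}f^*. \tag{7}
$$

Comparing $U$ with the preimage of a subspace $H\subseteq\Gamma$ gives

$$
\|P_Hf_N\|_\infty\le q^{-\varepsilon\dim H}f^*. \tag{8}
$$

Inequality (8) shows that the pruning has little effect at the final time. Indeed,

$$
f_N-F_N=\sum_{j=1}^N T_N\cdots T_j\,(F_{j-1}-F'_j).
$$

A piece $D=F1_E$ cut at step $j$ satisfies $D\le q^{\gamma N}P_Hf_{j-1}$. Hence

$$
T_N\cdots T_jD\le q^{\gamma N}P_Hf_N\le q^{\gamma N-\varepsilon(\varepsilon-\gamma)N}f^*\le q^{-2\gamma N}f^*.
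$$

All the cuts together thus contribute at most $CN^2q^{-\gamma N}f^*$ at each point. Rule 1 discards a non-zero function at most once, and contributes at most $q^{-2N}\le q^{-N}f^*$. For large $N$ we obtain

$$
\|F_N\|_p\ge\|F_N\|_\infty\ge f^*/2. \tag{9}
$$

In particular, no $F'_j$ vanishes.

The function $F'_j$ is supported in the span of $v_1,\dots,v_{j-1}$. Step $j$ is therefore free whenever $v_j$ lies outside this span, which happens exactly $d$ times. So the number of free steps is $d+s$ for some $s\ge0$. We call $(d,s)$ the *type* of $G$.

By (P1), a free step multiplies the $p$-norm by at most $\rho q^{\varepsilon}$, and no step increases it. Together with (7) and (9), this gives

$$
Z(G)\le 2\,q^{d+2\varepsilon N}\rho^{\,d+s}=2\,q^{\lambda d-as+2\varepsilon N}. \tag{10}
$$

### 3.3 Counting the codes of a given type

The subspace $U(G)$ depends on all the columns, whereas (6) requires a fixed subspace. We therefore take a union bound over all $U$ of codimension $d$ and all sets of $d+s$ free steps. There are at most $4q^{d(k-d)}2^N$ choices, and for each of them (6) applies to the other $N-d-s$ steps. Thus

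$$
\langle 1_{\text{type }(d,s)}\rangle
\le16\cdot2^N q^{d(k-d)}\,q^{(\varepsilon N+1-d)(N-d-s)}
\le q^{-d(N-k-s)+\varepsilon N^2+O(N)}. \tag{11}
$$

Multiply (11) by the $w$-th power of (10). Since $\lambda w=N-k$, the main terms of the exponent combine into

$$
w(\lambda d-as)-d(N-k-s)=s\,(d-aw).
$$

This is not positive, because $s\ge0$ and $d\le k\le aN\le aw$. Summing over at most $(N+1)^2$ types,

$$
\langle Z^w\rangle\le q^{(1+2/\lambda)\varepsilon N^2+O(N)}.
$$

The number $\varepsilon$ was arbitrary. Moreover, Hölder's inequality gives $\langle Y^{w/M}\rangle\le\prod_i\langle Z_i^w\rangle^{1/M}$. We have proved the following.

**Proposition 1.** *Uniformly for $0\le k\le aN$, with $w=(N-k)/\lambda$,*
$$
\langle Z^w\rangle\le q^{o(N^2)},\qquad \langle Y^{w/M}\rangle\le q^{o(N^2)} .
$$

## 4. Derivation of the finite-size law

We now show that strictly inside the above range $Y$ is exponentially close to one in mean. The law of the kernel will follow by inclusion–exclusion. An event is called *negligible* if its $\Pr$-probability is at most $e^{-cN^2}$ for large $N$.

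### 4.1 Removing the condition on the rank

We first show that, for fixed $\eta>0$ and uniformly in $k\le aN$,

$$
\text{the event }\ Z(G)>q^{\eta N}\ \text{ is negligible.} \tag{12}
$$

A union bound over the subspaces of the left kernel gives

$$
\Pr(\operatorname{rank}G\le k-j)\le{k\brack j}q^{-jN}\le4q^{-j\lambda N}.
$$

We may therefore assume that the rank is $k-j$ with $j<\eta N/2$. Given this rank, the row space is uniform. Hence $Z(G)$ has the law of $q^jZ(\tilde G)$, where $\tilde G$ is a uniform full-rank matrix with $k-j$ rows. Proposition 1 and Markov's inequality, with $w\ge N$, bound the probability of $Z(\tilde G)>q^{\eta N/2}$ by $q^{-\eta N^2/2+o(N^2)}$. This proves (12).

### 4.2 Light and heavy words

Fix $0<\varepsilon\le1/2$ and let $k\le(a-\varepsilon)N$. Choose $0<\delta\le\varepsilon/4$ so small that at most $q^{\varepsilon N/2}$ vectors of $\mathbb F^N$ have weight at most $2\delta N$. Call a row vector $\xi\in\mathbb F^k$ *light* if $\xi G$ has weight at most $2\delta N$. Let $t=t(G)$ be the dimension of the span of the light vectors.

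We claim that, for each admissible $X$, every $G$ of rank $k$ outside a negligible event satisfies

$$
z(G)\le q^{\lambda t}+e^{-cN},\qquad\text{and}\qquad |z(G)-1|\le e^{-cN}\ \text{ if }t=0. \tag{13}
$$

Define, in this order, $L,\beta,\sigma,\eta$ and $\ell$ by

$$
L=\lceil4/\varepsilon\rceil,\quad q^{-4\beta}=\theta^{2\delta/L},\quad 
\sigma=\min(\delta/2,\beta/4),\quad \eta=a\sigma/2,\quad \ell=\lfloor\sigma N\rfloor .
$$

Reserve a set $I_0$ of $2\ell$ column indices. Divide the others into blocks $I_1,\dots,I_L$ of size at most $N/L+1$.

For a set $I$ of indices, let $G_IX_I$ be the corresponding partial sum in $GX$. By its *density* we mean $q^k$ times its law. Let $h$ be the density of the sum over the indices outside $I_0$. For $1\le b\le L$, let $h_b$ be the density of the sum over the indices outside $I_0\cup I_b$.

*A bound on the supremum.* The sum defining $h_b$ has $N_b\ge(1-\varepsilon)N$ terms, so $k\le aN_b$. By (12), outside a negligible event,

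$$
0\le h_b\le q^{\eta N}\qquad(1\le b\le L). \tag{14}
$$

This event depends only on the columns outside $I_0$. Fix these columns so that (14) holds. The function $h$ is an average of translates of $h_1$, so it obeys the same bound.

*A bound on the mean square.* Let $\Lambda$ be the span of those $\xi$ for which $\xi G$ has at most $\delta N$ non-zero entries outside $I_0$. Such vectors are light, whatever the reserved columns are, so $\dim\Lambda\le t$. Put

$$
\psi=h-P_{\Lambda^\perp}h,\qquad\text{so that}\quad|\psi|\le q^{\eta N}.
$$

The Fourier coefficients of $h$ are

$$
\hat h(\xi)=q^{-k}\sum_yh(y)\,\omega^{\xi y}=\prod_{j\notin I_0}\mathbf E\,\omega^{(\xi G)_jX_j}.
$$

Those of $\psi$ are the same outside $\Lambda$, and zero on $\Lambda$.

If $\xi\notin\Lambda$, then $\xi G$ has more than $\delta N/L$ non-zero entries in some block $I_b$ with $b\ge1$. For this block, (4) gives $|\hat h(\xi)|^2\le q^{-4\beta N}|\hat h_b(\xi)|^2$. Since $h_b$ has mean one, Parseval's identity and (14) give $\sum_\xi|\hat h_b(\xi)|^2\le q^{\eta N}$. Therefore

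$$
q^{-k}\sum_y\psi(y)^2\le L\,q^{(\eta-4\beta)N}\le q^{-3\beta N}.
$$

It follows that the set $E=\{y:|\psi(y)|>q^{-\beta N}\}$ has at most $q^{k-\beta N}$ elements.

*The reserved columns.* These are independent of $E$. Consider the set

$$
Q=\{x\in\mathbb F^{2\ell}:-G_{I_0}x\in E\}.
$$

Under $G_{I_0}$, linearly independent vectors have independent uniform images. So the probability that $Q$ contains $\ell$ linearly independent vectors is at most

$$
q^{2\ell^2}q^{-\beta N\ell}\le q^{-\beta N\ell/2},
$$

which is negligible. Otherwise $Q$ lies in a subspace of codimension $\ell$, and (3) gives $\mathbf P(X_{I_0}\in Q)\le\rho^\ell$. In that case

$$
\bigl|z(G)-q^{\dim\Lambda}\,\mathbf P(GX\in\Lambda^\perp)\bigr|
=\bigl|\mathbf E\,\psi(-G_{I_0}X_{I_0})\bigr|
\le q^{-\beta N}+q^{\eta N-a\ell}\le e^{-cN}.
$$

The subtracted term equals one if $t=0$. If $G$ has rank $k$, then by (3) this term is at most $(q\rho)^{\dim\Lambda}\le q^{\lambda t}$. This proves (13).

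### 4.3 Calculation of $\langle|Y-1|\rangle$

Assume now that $N-k\ge(\lambda+\varepsilon)n$. Then $\lambda n\le N\le n$ and $k\le(a-\varepsilon)N$, and also $w/M\ge1+\varepsilon$.

Let $\mathcal B$ be the union of the exceptional events in (13) over the $M$ rows of $J$. It is still negligible. Proposition 1 gives $\langle Y^{1+\varepsilon}\rangle\le q^{o(N^2)}$, so Hölder's inequality yields

$$
\langle(Y+1)1_{\mathcal B}\rangle\le q^{o(N^2)}\langle1_{\mathcal B}\rangle^{\varepsilon/(1+\varepsilon)}\le e^{-cn^2}.
$$

Outside $\mathcal B$, (13) gives $|Y-1|\le e^{-cn}$ when $t=0$, and $|Y-1|\le2q^{\lambda tn}$ when $t\ge1$.

If $t\ge j$, there are $j$ linearly independent light vectors. A union bound over them gives

$$
\Pr(t\ge j)\le\bigl(q^k\,q^{\varepsilon N/2-N}\bigr)^j\le q^{-j(\lambda+\varepsilon/2)n}.
$$

The matrices outside $\mathcal B$ with $t\ge1$ therefore contribute at most $8\sum_{j\ge1}q^{-j\varepsilon n/2}$. Adding the three contributions, we obtain the following.

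**Proposition 2.** *If $N-k\ge(\lambda+\varepsilon)n$, then $\langle|Y-1|\rangle\le Ce^{-cn}$.*

### 4.4 Derivation of the probability distribution

Let $(\lambda+\varepsilon)n\le R\le m$, and put $k=N-R$ and $j_0=\lfloor\varepsilon n/2\rfloor$. The recursion ${g\brack j}={g-1\brack j-1}+q^j{g-1\brack j}$ makes the following sum telescope for $g\ge1$:

$$
\sum_{j<j_0}(-1)^jq^{\binom j2}{g\brack j}=(-1)^{j_0-1}q^{\binom{j_0}2}{g-1\brack j_0-1}.
$$

For $g=0$ the sum equals one. In all cases it differs from $1_{\{g=0\}}$ by at most $q^{\binom{j_0}2}{g\brack j_0}$.

For a subspace $W$ of dimension $k$, define

$$
A_j(W)=\sum_{W'\supseteq W,\ \dim W'=k+j}\mathbf P(W'\subseteq\ker J).
$$

On the event $W\subseteq\ker J$, the number of these $W'$ contained in $\ker J$ is ${g\brack j}$, where $g=\dim\ker J-k$. Taking expectations,

$$
\Bigl|\mathbf P(\ker J=W)-\sum_{j<j_0}(-1)^jq^{\binom j2}A_j(W)\Bigr|\le q^{\binom{j_0}2}A_{j_0}(W). \tag{15}
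$$

The same inequality holds in the uniform ensemble, whose quantities we denote by $A_j^0$. Put

$$
b_j=q^{\binom j2}\sum_WA_j^0(W)=q^{\binom j2}{N\brack k}{R\brack j}q^{-(k+j)M}.
$$

By (1), (2) and $R\le M$,

$$
b_0\le4p_{N,M}(R),\qquad b_j\le4b_0\,q^{-j(j+1)/2}. \tag{16}
$$

For $j\le j_0$, Proposition 2 applies in dimension $k+j$, with $\varepsilon/2$ in place of $\varepsilon$. Every $W'$ of this dimension contains the same number of subspaces $W$. Hence (5) gives

$$
q^{\binom j2}\sum_W|A_j(W)-A_j^0(W)|\le Ce^{-cn}\,b_j .
$$

Now compare (15) in the two ensembles and sum over $W$. The total absolute difference between the two values of $\mathbf P(\ker J=W)$ is at most

$$
Ce^{-cn}\sum_{j\le j_0}b_j+2b_{j_0}.
$$

By (16) this is at most $Ce^{-cn}p_{N,M}(R)$. In the uniform ensemble, all kernels of a given dimension are equally likely. We arrive at our first main result.

**Theorem 1.** *For every $\varepsilon>0$ there are $c,C>0$, depending only on $q,\rho,\varepsilon$, such that for every admissible $M\times N$ matrix $J$ and every $R$ with $(\lambda+\varepsilon)n\le R\le m$,*

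$$
\sum_{\dim W=N-R}\left|\mathbf P(\ker J=W)-{N\brack R}^{-1}p_{N,M}(R)\right|\le Ce^{-cn}\,p_{N,M}(R).
$$

*In particular, $\mathbf P(\operatorname{rank}J=R)=p_{N,M}(R)(1+O(e^{-cn}))$. Conditionally on this rank, $\ker J$ is within $O(e^{-cn})$, in total variation, of a uniform subspace of dimension $N-R$.*

## 5. The transition at rank $\lambda n$

### 5.1 Derivation of the rate function

Transposition, which is the clause–variable duality of [1], preserves both the rank and admissibility. We may thus assume $m=M\le N=n$.

For the upper bound, take $0\le R\le M$ and $k=\min(N-R,\lfloor aN\rfloor)$. Since $w\ge N\ge M$, Proposition 1 gives $\langle Y\rangle\le q^{o(N^2)}$. By (5), the expected number of $k$-dimensional subspaces of $\ker J$ is ${N\brack k}q^{-kM}\langle Y\rangle$. If the rank is at most $R$, there are at least ${N-R\brack k}$ such subspaces. Markov's inequality and (2) give

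$$
\mathbf P(\operatorname{rank}J\le R)\le4q^{-k(M-R)}\langle Y\rangle\le q^{-k(M-R)+o(N^2)}.
$$

For the lower bound, let the entries be identically distributed, with an atom of mass $\rho$ at $x_0$, and let $R\ge1$.

- If $x_0=0$, require the first $M-R$ rows to vanish.
- If $x_0\ne0$, require all entries of the first $M-R+1$ rows to equal $x_0$.

In both cases, also require every later row to lie outside the span of its predecessors. By (3), this last requirement has conditional probability at least $\prod_{i\ge1}(1-\rho^i)>0$. The resulting matrix has rank exactly $R$, so

$$
\mathbf P(\operatorname{rank}J=R)\ge c\,q^{-an(m-R+1)}. \tag{17}
$$

For $R\le(\lambda+\varepsilon)n$, this matches the upper bound up to a factor $q^{\varepsilon n^2+o(n^2)}$. For larger $R$, the matching lower bound follows from Theorem 1 and (2). Letting $\varepsilon\to0$, we obtain our second main result.

**Theorem 2.** *For every admissible $J$, uniformly in $0\le R\le m$,*

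$$
\mathbf P(\operatorname{rank}J\le R)\le q^{-(m-R)\min(n-R,\;an)+o(n^2)} .
$$

*If the entries are identically distributed with largest atom exactly $\rho$, then uniformly in $1\le R\le m$,*

$$
\mathbf P(\operatorname{rank}J=R)=q^{-(m-R)\min(n-R,\;an)+o(n^2)} .
$$

### 5.2 Sharpness of the threshold

Take identically distributed entries as above. Suppose that $1\le R\le(\lambda-\varepsilon)n$ and $m-R\ge2/\varepsilon$. By (2) and (17),

$$
\frac{\mathbf P(\operatorname{rank}J=R)}{p_{N,M}(R)}\ge c\,q^{\varepsilon n(m-R)-an}\ge c\,q^{n}.
$$

The constant $\lambda$ in Theorem 1 is therefore optimal for each such law.

For $M=N$ and corank $\kappa N$, the probability is $q^{-I(\kappa)N^2+o(N^2)}$, with

$$
I(\kappa)=\begin{cases}\kappa^2, & 0\le\kappa\le a,\\ a\kappa, & a\le\kappa\le1.\end{cases}
$$

The slope jumps from $2a$ to $a$ at $\kappa=a$, so the transition is of first order. The first branch does not depend on the law of the entries. The second is the cost of freezing $\kappa N$ clauses at the most likely value.

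For example, take uniform $\pm1$ entries modulo $3$, so that $a=\log_32\approx0.63$. Formula (1) then holds, with exponentially small relative error, for all coranks up to $(\log_32-\varepsilon)N$.

### 5.3 Moments of the number of solutions

Let $M=N$ and $\nu=xN$, with $0\le x\le2$. Put $x_c=2(1-\sqrt\lambda)$. We have

$$
\mathbf E\,S^\nu=\sum_{g=0}^Nq^{\nu g}\,\mathbf P(\operatorname{rank}J=N-g).
$$

By (2), the value in the uniform ensemble is $\mathbf E_0S^\nu=q^{\nu^2/4+O(1)}$.

Suppose that $x\le x_c-\varepsilon$. The terms with $g\le(1-\sqrt\lambda)N$ are covered by Theorem 1, because $\sqrt\lambda>\lambda$.

Now consider a term with larger $g=\kappa N$, in either ensemble. By Theorem 2, its ratio to $\mathbf E_0S^\nu$ is at most $q^{\Phi(\kappa)N^2+o(N^2)}$, where

$$
\Phi(\kappa)=x\kappa-I(\kappa)-x^2/4 .
$$

On $[1-\sqrt\lambda,a]$ we have $\Phi(\kappa)=-(\kappa-x/2)^2\le-\varepsilon^2/4$. On $[a,1]$ the function $\Phi$ is affine, and

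$$
\Phi(1)=\lambda-(1-x/2)^2\le-\varepsilon^2/4 .
$$

These terms therefore have total relative weight at most $e^{-cN^2}$.

If instead $x_c+\varepsilon\le x\le2$, then $\Phi(1)\ge\varepsilon^2/4$. For identically distributed entries with largest atom $\rho$, the bound (17) shows that the single term $g=N-1$ is at least $q^{\Phi(1)N^2-O(N)}\,\mathbf E_0S^\nu$.

**Corollary.** *Let $M=N$. For every admissible $J$ and $0\le\nu\le(x_c-\varepsilon)N$,*
$$
\mathbf E\,S^\nu=\bigl(1+O(e^{-cN})\bigr)\,\mathbf E_0S^\nu .
$$
*For identically distributed entries with largest atom exactly $\rho$, and $(x_c+\varepsilon)N\le\nu\le2N$, one has $\mathbf E\,S^\nu\ge e^{cN^2}\,\mathbf E_0S^\nu$ for large $N$.*

## 6. Conclusions

The finite-size solution of [1] holds asymptotically for all admissible ensembles, far into the large-deviation regime. Its range of validity depends on the law of the coefficients only through their min-entropy $a$. Beyond that range, instances with frozen clauses are more likely than (1) predicts, and they give the correct rate.

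Three limits of the result should be noted.

1. Below the threshold, and within $o(n)$ of it, we determine the probability only up to a factor $q^{o(n^2)}$. The finite-size scaling of this new transition remains open.
2. The parameters $q$ and $\rho$ are fixed. Sparse ensembles such as hyper-SAT are not covered.
3. As in [1], $q$ is prime. Theorem 1 fails as stated for proper prime powers, since the entries could lie in a subfield.

## Appendix. Results from additive combinatorics

The *energy* of a finite set $B$ is the number of solutions of $b_1-b_2=b_3-b_4$ in $B$. We quote two theorems, for non-empty subsets of a finite vector space over $\mathbb F$ and for $K\ge2$.

- **Balog–Szemerédi–Gowers** [18, Section 2.5]. If $B$ has energy at least $|B|^3/K$, then some $B'\subseteq B$ satisfies $|B'|\ge K^{-O(1)}|B|$ and $|B'+B'|\le K^{O(1)}|B'|$.
- **Polynomial Freiman–Ruzsa** [19, Theorem 1.1]. If $|B'+B'|\le K|B'|$, then $B'$ is covered by at most $(2K)^{O(q^3)}$ cosets of a subgroup of size at most $|B'|$.

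Subgroups are subspaces, because $q$ is prime. Combining the two theorems, there is $C_0=C_0(q)$ such that every $B$ of energy at least $|B|^3/K$ admits a subspace $H$ and a point $x$ with

$$
|H|\le|B|,\qquad |B\cap(x+H)|\ge K^{-C_0}|B|. \tag{A1}
$$

**Proof of (P1).** Write $F_x=F(\cdot-xv)$. Since $p$ is an integer,

$$
\Bigl\|\sum_x\mu(x)F_x\Bigr\|_p^p=\sum_{x_1,\dots,x_p}\mu(x_1)\cdots\mu(x_p)\sum_yF_{x_1}(y)\cdots F_{x_p}(y).
$$

The terms with all indices equal contribute at most $\rho^{p-1}\|F\|_p^p$. If two indices differ, say $x_1\ne x_2$, Hölder's inequality bounds the inner sum by

$$
\|F_{x_1}F_{x_2}\|_{p/2}\,\|F\|_p^{p-2}=r_F\bigl((x_1-x_2)v\bigr)^{2/p}\|F\|_p^p\le\rho^p\|F\|_p^p .
$$

The total is at most $2\rho^{p-1}\|F\|_p^p\le q^2\rho^p\|F\|_p^p$. ∎

**Proof of (P2).** Put $\varphi=(F/\|F\|_p)^{p/2}$. Then $\|\varphi\|_2=1$, and $r(v):=r_F(v)=\sum_y\varphi(y)\varphi(y+v)$ lies in $[0,1]$. Define

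$$
\alpha_0=\alpha,\qquad\alpha_{i+1}=\alpha_i^2/2,\qquad B_i=\{v:r(v)\ge\alpha_i\}.
$$

These sets contain zero and increase with $i$, and $B_0=\operatorname{Sym}(F)$. By the Cauchy–Schwarz inequality,

$$
\alpha_i^2|B_i|^2\le\Bigl\|\sum_{v\in B_i}\varphi(\cdot+v)\Bigr\|_2^2=\sum_{v,v'\in B_i}r(v-v').
$$

Hence at least $\alpha_{i+1}|B_i|^2$ pairs in $B_i$ have their difference in $B_{i+1}$. By Cauchy–Schwarz again, $B_i$ has energy at least $\alpha_{i+1}^2|B_i|^4/|B_{i+1}|$.

Fix an integer $L>3C_0/\gamma$. Since $1\le|B_0|\le|B_L|\le q^N$, some $i<L$ satisfies $|B_{i+1}|\le q^{N/L}|B_i|$. Apply (A1) to this $B_i$, with $K=\alpha_L^{-2}q^{N/L}$, and put $\tau=\alpha_LK^{-C_0}\le1$. We obtain $|H|\ge\tau|B_0|$, and the average of $r$ over $x+H$ is at least $\tau$. Since $P_H$ is an orthogonal projection commuting with translations,

$$
\tau\le\sum_yP_H\varphi(y)\,P_H\varphi(y+x)\le\|P_H\varphi\|_2^2=\frac1{|H|}\sum_y\sum_{h\in H}\varphi(y)\varphi(y+h).
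$$

The pairs $(y,h)$ with $\varphi(y+h)<\frac\tau2\varphi(y)$ contribute at most $\tau/2$ to the last expression. Let $u(y)$ be the fraction of $h\in H$ with $\varphi(y+h)\ge\frac\tau2\varphi(y)$. Cauchy–Schwarz on the remaining pairs gives

$$
\sum_y\varphi(y)^2u(y)\ge\tau^2/4 .
$$

Take $E=\{y:u(y)\ge\tau^2/8\}$. Then $\sum_{y\in E}\varphi(y)^2\ge\tau^2/8$, that is,

$$
\|F1_E\|_p^p\ge\frac{\tau^2}8\,\|F\|_p^p .
$$

For $y\in E$ we also have

$$
P_HF(y)\ge\frac{\tau^2}8\Bigl(\frac\tau2\Bigr)^{2/p}F(y)\ge\frac{\tau^3}{16}F(y).
$$

Finally, $\tau^3/16$ is a positive constant times $q^{-3C_0N/L}$, so it exceeds $q^{-\gamma N}$ for large $N$. The three assertions follow. ∎

## References

[1] S. Caracciolo and A. Sportiello, An exactly solvable random satisfiability problem, *J. Phys. A* 35 (2002) 7661; arXiv:cond-mat/0206352.

[2] F. Ricci-Tersenghi, M. Weigt and R. Zecchina, Simplest random K-satisfiability problem, *Phys. Rev. E* 63 (2001) 026702.

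[3] G. Landsberg, Ueber eine Anzahlbestimmung und eine damit zusammenhängende Reihe, *J. Reine Angew. Math.* 111 (1893) 87.

[4] V. F. Kolchin, *Random Graphs*, Cambridge University Press, 1999.

[5] L. S. Charlap, H. D. Rees and D. P. Robbins, The asymptotic probability that a random biased matrix is invertible, *Discrete Math.* 82 (1990) 153.

[6] J. Kahn and J. Komlós, Singularity probabilities for random matrices over finite fields, *Combin. Probab. Comput.* 10 (2001) 137.

[7] M. M. Wood, Random integral matrices and the Cohen–Lenstra heuristics, *Amer. J. Math.* 141 (2019) 383.

[8] K. Maples, Singularity of random matrices over finite fields, arXiv:1012.2372.

[9] H. H. Nguyen and E. Paquette, Surjectivity of near square random matrices, arXiv:1802.00001.

[10] H. H. Nguyen and M. M. Wood, Random integral matrices: universality of surjectivity and the cokernel, *Invent. Math.* 228 (2022) 1.

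[11] K. Luh, S. Meehan and H. H. Nguyen, Some new results in random matrices over finite fields, arXiv:1907.02575.

[12] N. Lvov, Universality results for random matrices over finite local rings, arXiv:2601.10821.

[13] J. Lee, Sharp threshold for universality of cokernels of random matrices over finite fields, arXiv:2511.13070.

[14] J. Shen, Sharp threshold for universality of rational canonical forms over a finite field, arXiv:2609.01413.

[15] M. Rudelson, A large deviation inequality for the rank of a random matrix, *Ann. Probab.* 52 (2024).

[16] Z. Hunter, M. Kwan, L. Sauermann and M. Sawhney, On random matrices with large corank, arXiv:2510.12933.

[17] K. Tikhomirov, Singularity of random Bernoulli matrices, *Ann. of Math.* 191 (2020) 593.

[18] T. Tao and V. Vu, *Additive Combinatorics*, Cambridge University Press, 2006.

[19] W. T. Gowers, B. Green, F. Manners and T. Tao, Marton's conjecture in abelian groups with bounded torsion, arXiv:2404.02244.

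[20] A. M. Odlyzko, On subspaces spanned by random selections of ±1 vectors, *J. Combin. Theory Ser. A* 47 (1988) 124.

[21] M. Dhar and Z. Dvir, Linear hashing with $\ell_\infty$ guarantees and two-sided Kakeya bounds, arXiv:2204.01665.

[22] M. Pathegama and A. Barg, Rényi divergence guarantees for hashing with linear codes, arXiv:2405.04406.
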